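\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cluster}{\textsc{$k$-Clustering$^q$}}
\newcommand{\fl}{\textsc{Facility Location$^q$}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\mc}{\mathcal}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\unsat}{unsat}

\title{Near-Linear Time Approximation Schemes for Clustering in\\
Low Highway Dimension Graphs, with Matching Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

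\begin{document}
\maketitle

\begin{abstract}
Feldmann and Saulpic gave randomized approximation schemes for $k$-Median,
$k$-Means and Facility Location in graphs of highway dimension $h$. Their
running time is a polynomial whose degree grows with $h$ and $1/\eps$. We give a
deterministic scheme that runs in time
$2^{(2^q\log h/\eps)^{O(\log h)}}\cdot\widetilde O(m)$ on graphs with $m$ edges,
where $q$ is the power to which distances are raised. It needs no hub sets as
input, and it also applies to the relaxed highway dimension of Feldmann and
Filtser. For $k$-clustering we prove that the dependence on each of $\eps$, $h$
and $q$ is optimal up to the constant in the upper exponent, unless 3SAT can be
solved in time $2^{O(N^\alpha)}$ for every $\alpha>0$. For Facility Location the
same holds for $\eps$ and $h$.
\end{abstract}

\section{Introduction}

Placing facilities in a transportation network so that they are close to their
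clients is a clustering problem in a shortest-path metric. Its standard forms
are \textsc{$k$-Median}, \textsc{$k$-Means} and \textsc{Facility Location}. They
are APX-hard in general graphs~\cite{GK,JMS}, so an approximation scheme has to
use some feature of the network. One such feature is that long journeys pass
through few junctions. Abraham et al.~\cite{AFGW} turned it into a graph
parameter, which we use in the form of~\cite{FFKP,FS}. We write $\beta_v(r)$ for
the set of vertices within distance $r$ of $v$.

\begin{definition}\label{def:hd}
Fix a constant $c\ge4$. A graph with positive edge lengths has \emph{highway
dimension} at most $h$ if every ball $\beta_v(cr)$ contains a set of at most $h$
vertices that meets each shortest path that lies in the ball and is longer than
$r$.
\end{definition}

For $c>4$, Feldmann and Saulpic~\cite{FS} obtained polynomial-time approximation
schemes (PTASs) for all three problems. The degree of their polynomial depends
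on $h$ and $\eps$. In doubling metrics, by contrast, near-linear time is
possible~\cite{CFS}. We show that near-linear time is also possible for bounded
highway dimension, and we determine how the running time must depend on the
parameters.

\subsection{Our results}

An instance consists of a connected graph $G=(V,E)$ with $n$ vertices, $m$ edges
and lengths $\ell(e)>0$, a set $F\subseteq V$ of \emph{facilities}, and
\emph{demands} $\chi\colon V\to\{0,1,\dots,X\}$. Vertices of positive demand are
\emph{clients}. Given opening costs $w_f\ge0$ and positive integers $k$ and $q$,
we look for a set $S\subseteq F$ with $|S|\le k$ that minimizes
\[
\cost(S)=\sum_{f\in S}w_f+\sum_{v\in V}\chi(v)\dist(v,S)^q .
\]
The problem \cluster{} is the case $w\equiv0$; it contains \textsc{$k$-Median}
($q=1$) and \textsc{$k$-Means} ($q=2$). The problem \fl{} is the case $k=|F|$,
and it is \emph{uniform} if $w\equiv1$. Throughout, $h\ge2$, logarithms are
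binary, and arithmetic operations have unit cost.

\begin{theorem}\label{thm:alg}
For every $\eps\in(0,1]$, a $(1+\eps)$-approximation for \cluster{} and \fl{} on
graphs of highway dimension at most $h$ can be computed deterministically in
time
\[
2^{(2^q\log h/\eps)^{O(\log h)}}\cdot m\log^{O(1)}(nX).
\]
\end{theorem}

The algorithm is given $h$, but no hub sets. It handles a bound $k$ and opening
costs at the same time. Its analysis uses only the following weaker property,
for some $\eta=\eps^2/2^{O(q)}$.

\begin{definition}\label{def:hubs}
A vertex $x$ is an \emph{$\eta$-hub} for a pair $u,w$ if
$\dist(u,x)+\dist(x,w)\le(1+\eta)\dist(u,w)$. A graph \emph{has
$(h,\eta)$-hubs} if for all $v$ and $r$ there is a set $H^*(v,r)$ of at most $h$
vertices that contains an $\eta$-hub for the ends of each shortest path that
lies in $\beta_v(4r)$ and is longer than $r$.
\end{definition}

A graph with highway dimension function $h(\cdot)$ in the relaxed sense of
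Feldmann and Filtser~\cite{FF} has $(h(\eta),\eta)$-hubs for every $\eta$.
Theorem~\ref{thm:alg} therefore applies to these graphs too, with $h=h(\eta)$.

Our second result explains the first factor of the running time.

\begin{theorem}\label{thm:hard}
There are constants $\gamma,\eps_0,h_0>0$, depending only on $c$, with the
following property. Let $h\ge h_0$, $q\ge1$ and $0<\eps\le\eps_0$, and let
$\varphi$ be a 3CNF formula of size $N\le(2^q\log h/\eps)^{\gamma\log h}$. In
time $N^{O(1)}$ one can construct an instance of \cluster{} with $X=1$ and
highway dimension at most $h$, such that the cost of any
$(1+\eps)$-approximation decides whether $\varphi$ is satisfiable. The same
holds for uniform \fl{} if $N\le(\log h/\eps)^{\gamma\log h}$.
\end{theorem}

To deduce a lower bound we need much less than the Exponential Time Hypothesis.

\begin{corollary}\label{cor:hard}
Suppose that for some $\alpha>0$ no randomized algorithm solves 3SAT in time
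$2^{O(N^\alpha)}$. Then there is $\gamma'>0$ such that no randomized algorithm
computes $(1+\eps)$-approximations for \cluster{} with $X=1$ in time
\[
n^{O\left((2^q\log h/\eps)^{\gamma'\log h}\right)}.
\]
This remains true when any two of $h\ge h_0$, $\eps\le\eps_0$ and $q$ are fixed.
For uniform \fl{} it is true when $q$ and one of $h\ge h_0$ and $\eps\le\eps_0$
are fixed.
\end{corollary}

In particular, neither $2^q$ nor $\log h$ can be removed from the base in
Theorem~\ref{thm:alg}. We do not determine the constant in the upper exponent,
and we do not claim that the dependence on $q$ is optimal for \fl{}.

The running time stated in~\cite{FS} is $(nX)^{(hq/\eps)^{O(q)}}$. For $q=1$ and
a large fixed $h$, Corollary~\ref{cor:hard} rules out this bound. The
discrepancy comes from the last estimate of~\cite[Section~3]{FS}, where
$2^{O(\log(h\log(1/\rho))\cdot\log(1/\rho))}$ is bounded by $(h/\rho)^{O(1)}$.
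The correct bound is $(h\log(1/\rho))^{O(\log(1/\rho))}$. The correction raises
the degree of the polynomial in~\cite{FS}, but the algorithm remains a PTAS.

\subsection{Related work}

\paragraph{On clustering problems.}
Cohen-Addad, Feldmann and Saulpic~\cite{CFS} gave randomized schemes with
running time $2^{(1/\eps)^{O(d^2)}}\widetilde O(n)$ in doubling dimension $d$,
assuming constant-time access to distances. For \textsc{$k$-Median} and
\textsc{Facility Location}, Driemel et al.~\cite{DHPSY} reach
$2^{(d/\eps)^{O(d)}}\widetilde O(n)$, even if only the clients or only the
facilities are doubling. These results do not cover our setting, since a star
has highway dimension~$1$. For fixed Euclidean dimension, Cohen-Addad et
al.~\cite{CKSS} give almost matching upper and lower bounds in terms of $\eps$,
assuming Gap-ETH. The usual reason for a doubly exponential dependence on the
dimension is APX-hardness in dimension $O(\log n)$; see~\cite{CFS}. For
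Theorem~\ref{thm:hard} we need, and prove, a constant gap already in doubling
dimension $O(\log n/\log\log n)$.

\paragraph{On highway dimension.}
Feldmann et al.~\cite{FFKP} introduced towns and used them to obtain
quasi-polynomial schemes. Schemes whose running time is exponential in $k$
appear in~\cite{BKS,BJKW}. For unbounded $k$, the best previous result we know
of is~\cite{FS}. Feldmann and Filtser~\cite{FF} give an approximation scheme for
TSP and padded decompositions under their relaxed definition. They assume an
algorithm that supplies the hub sets. Collette and Iacono~\cite{CI} build a hub
hierarchy quickly by examining pieces of constant size; in our setting the
degrees are unbounded.

\subsection{Our techniques}

As in~\cite{CFS,FS}, we run a dynamic program on a hierarchical decomposition.
Ours is given by the next lemma.

\begin{lemma}\label{lem:decomp}
Let $0<\delta\le1/100$ and suppose that $G$ has $(h,\delta^2/4)$-hubs. Let
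$M\ge3$ be an integer, $K=49M^2$, $s_0>0$ and $s_i=(9/8)^is_0$. There is a set
of $2^{h^{O(1)}}M$ \emph{seeds}, each of which determines partitions
$\mc B_0,\mc B_1,\dots$ of $V$. Each partition refines the next, the parts of
$\mc B_i$ have diameter at most $Ks_i$, and the following hold.
\begin{enumerate}
\item \textbf{Padding:} for all $v$ and $i$, the ball $\beta_v(s_i)$ lies in one
part of $\mc B_i$ for all but an $O(\log h)/M$ fraction of the seeds.
\item \textbf{Interface:} each $B\in\mc B_i$ has a subset $I_B$ that is
\begin{enumerate}
\item \textbf{concise:} $|I_B|\le(K/\delta)^{O(\log h)}$, and
\item \textbf{precise:} if $\beta_u(0.92s_i)\subseteq B$ and
$0.8s_i<\dist(u,w)\le0.9s_i$, then some $p\in I_B$ satisfies
$\dist(u,p)+\dist(p,w)\le\dist(u,w)+2\delta s_i$.
\end{enumerate}
\end{enumerate}
For a given seed, the levels $0,\dots,\lambda$ can be computed in time
$\delta^{-O(\log h)}(\lambda+1)m\log n$. This includes, for each interface point
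$p$ of level $i$, the distances from $p$ to all vertices of $\beta_p(s_i)$.
\end{lemma}

\paragraph{On the decomposition.}
Hub sets are normally found by solving hitting set problems over pairs of
vertices, which is too slow here. We use hubs only in the analysis. The
algorithm scans the edges in order of length, much like the greedy
spanner~\cite{ADDJS}, and selects an edge if no previously chosen vertex lies
almost on it. We show that no two selected edges have a common hub.

\paragraph{On the algorithm.}
A table entry in~\cite{FS} records distances for the interfaces of all ancestors
of a part. This is why the parameters end up in the exponent of $n$. Seen from
$O(\log(K/\delta))$ levels higher, however, a part is almost a point, and it
only matters whether the part contains an open facility. So a bounded number of
ancestors suffices. From~\cite{CFS} we take the treatment of badly cut clients
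and facilities, the indexing of tables by rounded costs, and the idea of
improving a crude solution repeatedly. As in the analysis of~\cite{CKSS}, a
moved client pays for its move inside the $q$-th power.

\paragraph{On the lower bound.}
We turn a formula whose variables lie in a metric of doubling dimension $d$ into
a graph of highway dimension $2^{O(d)}$. Routing wires through a grid then gives
the bounds in $\eps$ and $q$. For the factor $\log h$ we assemble, from standard
algebraic components, a probabilistically checkable proof whose queries differ
by only polylogarithmically many shifts in an abelian group. A chain of
subgroups then spreads the volume of this group over $\Theta(\log\log N)$
distance scales.

\subsection{Outline}

Section~\ref{sec:prelim} derives a covering property from the hubs, and
Section~\ref{sec:decomp} uses it to prove Lemma~\ref{lem:decomp}.
Theorem~\ref{thm:alg} is proved in Section~\ref{sec:alg}.
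Theorem~\ref{thm:hard} and Corollary~\ref{cor:hard} are proved in
Section~\ref{sec:hard}, with one lemma deferred to Appendix~\ref{app:ldt}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{On doubling metrics.}
A metric has \emph{doubling dimension} at most $d$ if each ball is covered by
$2^d$ balls of half its radius. An \emph{$r$-net} is a maximal set of points
with pairwise distances above $r$. A ball of radius $R$ contains at most
$(2+R/r)^{O(d)}$ points with pairwise distances at least $r$, and every subset
has doubling dimension at most $2d$~\cite{GKL}. We need these facts only in
Section~\ref{sec:hard}.

\paragraph{On highway dimension.}
In this section $G$ has $(h,\eta)$-hubs with $\eta\le1/100$, and ``hub'' means
$\eta$-hub. Distances and diameters refer to $G$ unless stated otherwise. The
graph $G_{\le s}$ consists of $V$ and the edges of length at most $s$.

\begin{lemma}\label{lem:hubs}
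For all $v$ and $R$ there is a set $H(v,R)$ of at most $2h$ vertices that
contains a hub for each pair $u,w$ with $u\in\beta_v(R)$ and
$3R/8<\dist(u,w)\le R$.
\end{lemma}
\begin{proof}
Take $H^*(v,3R/8)\cup H^*(v,R/2)$. If $\dist(u,w)\le R/2$, a shortest path from
$u$ to $w$ lies in $\beta_v(3R/2)$ and the first set works. Otherwise the path
lies in $\beta_v(2R)$ and the second set works.
\end{proof}

For $\emptyset\ne T\subsetneq V$ let $\gap(T)=\dist(T,V\setminus T)$. Adapting a
notion of~\cite{FFKP}, we call $T$ a \emph{town} if $\diam(T)\le0.4\gap(T)$.
Towns are the only obstacle to covering a ball by few smaller balls.

\begin{lemma}\label{lem:step}
For all $v$ and $R$ there is a set $Z$ of $O(h^2)$ vertices such that each
$u\in\beta_v(R)$ with $\dist(u,Z)>0.95R$ lies in a town $T$ with
$R/2<\gap(T)\le R$.
\end{lemma}
\begin{proof}
Let $Z$ consist of $v$, the set $H(v,R)$, and the sets $H^*(x,0.9^jR)$ for
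$x\in H(v,11R/8)$ and $1\le j\le15$. Let $u$ be as in the statement. No vertex
$w$ has $3R/8<\dist(u,w)\le15R/16$, since $H(v,R)$ would then contain a hub
within $1.01\cdot15R/16<0.95R$ of $u$.

Put $T=\beta_u(3R/8)$. It does not contain $v$, so $g=\gap(T)$ satisfies
$9R/16<g\le R$. Also $D=\diam(T)\le3R/4$. As $2g>1.01D$, all shortest paths and
all hubs for pairs in $T$ lie in $T$.

Suppose that $D>0.4g$. Choose $y\in T$ and $z\notin T$ at distance $g$. Since
$y\in\beta_v(11R/8)$ and $g>\frac38\cdot\frac{11}8R$, this pair has a hub
$x\in H(v,11R/8)$. Every vertex of $T$ is within $1.01g+D<3.6D$ of $x$. Since
$0.225R<D\le0.75R$, some $r=0.9^jR$ with $1\le j\le15$ lies in $[0.9D,D)$. A
shortest path of length $D$ between two vertices of $T$ then lies in
$\beta_x(4r)$, so its ends have a hub in $H^*(x,r)\subseteq Z$. This hub is in
$T$, which contradicts $\dist(u,Z)>0.95R$. Hence $T$ is a town.
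\end{proof}

Call $U\subseteq V$ \emph{$t$-cohesive} if every town with gap above $t$ that
meets $U$ contains $U$.

\begin{lemma}\label{lem:cover}
If $U$ is $t$-cohesive, then for all $v$ and $R$ the set $U\cap\beta_v(R)$ is
covered by $(2+R/t)^{O(\log h)}$ balls of radius $2t$.
\end{lemma}
\begin{proof}
Let $R>2t$ and take $Z$ from Lemma~\ref{lem:step}. If some $u\in U\cap\beta_v(R)$
is farther than $0.95R$ from $Z$, then its town contains $U$, and so
$U\subseteq\beta_u(0.4R)$. In either case $O(h^2)$ balls of radius $0.95R$ cover
$U\cap\beta_v(R)$. Repeat this within each ball until the radius is at most
$2t$.
\end{proof}

\section{Decomposing the graph}\label{sec:decomp}

We first compute, for a single scale $s$, a substitute for the hubs. It will
supply both the interfaces and the centers of the partitions.

\begin{lemma}\label{lem:land}
Let $s>0$ and $0<\delta\le1/100$, and suppose that $G$ has $(h,\eta)$-hubs with
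$\eta\le\delta^2/4$. In time $\delta^{-O(\log h)}m\log n$ one can compute a
partition of $V$ into \emph{atoms} of diameter at most $0.8s$, a set $Y$ of
\emph{landmarks}, and the distances from each $y\in Y$ to the vertices of
$\beta_y(s)$, such that:
\begin{enumerate}
\item[(a)] if $0.8s<\dist(u,w)\le0.9s$, then
$\dist(u,y)+\dist(y,w)\le\dist(u,w)+2\delta s$ for some $y\in Y$;
\item[(b)] if an edge of length at most $0.9s$ leaves an atom, then each vertex
of this atom is within distance $2s$ of $Y$ in $G_{\le s}$;
\item[(c)] $|Y\cap C\cap\beta_v(R)|\le(R/(\delta s))^{O(\log h)}$ for each
component $C$ of $G_{\le s}$, each $v$ and each $R\ge s$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Atoms.} Let $t_0=\delta s/8$. For each $t\in\{s/2,s/4,\dots\}$ with
$t\ge t_0/2$, run Dijkstra's algorithm in every component of $G_{\le t}$ from an
arbitrary vertex. Call the component \emph{small} if all distances found are at
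most $0.4s$. Any two small components are nested or disjoint. The atoms are the
maximal ones, together with the remaining vertices as singletons. They have
diameter at most $0.8s$.

Every town $T$ with $t_0<\gap(T)\le s$ lies inside an atom. To see this, take
the threshold $t\in[\gap(T)/2,\gap(T))$. No edge of $G_{\le t}$ leaves $T$.
Shortest paths between vertices of $T$ have length at most
$0.4\gap(T)\le\min\{t,0.4s\}$, so they are paths of $G_{\le t}$. Thus $T$ is a
small component.

\emph{Landmarks.} An edge is \emph{crossing} if it joins two different atoms and
has length at most $0.9s$. A vertex $y$ \emph{covers} a crossing edge $e=uw$ if
\begin{equation}\label{eq:cover}
\dist(u,y)+\dist(y,w)\le(1+\delta)\ell(e)+\delta s .
\end{equation}
Start with $Y=\emptyset$ and scan the crossing edges by nondecreasing length. If
no vertex of $Y$ covers the current edge, \emph{select} it: add its ends to $Y$,
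and run Dijkstra's algorithm up to radius $s$ from each of them. The right side
of~\eqref{eq:cover} is at most $s$, so the stored distances suffice for the
test. Once an edge has been scanned, it is covered.

A shortest path as in (a) contains a crossing edge, and a landmark covering this
edge proves (a). In (b), the vertex is within $0.8s$ of an end of a crossing
edge, and this end is within $s$ of a landmark. Both shortest paths lie in
$G_{\le s}$.

\emph{No two selected edges have a common hub.} Let $e=uw$ be selected, let
$\ell=\ell(e)$, and let $x$ be a hub for $u,w$. We first show that $x$ is within
$\delta\ell/3$ of $u$ or of $w$. If not, then the shortest paths from $u$ to $x$
and from $x$ to $w$ are both shorter than $(1+\eta-\delta/3)\ell<\ell$. One of
them contains a crossing edge $e'$, because $u$ and $w$ lie in different atoms.
This edge was scanned before $e$, so a landmark $y$ already covered it when $e$
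was scanned. Then
\[
\dist(u,y)+\dist(y,w)\le(1+\eta)\ell+\delta\ell(e')+\delta s
\le\bigl(1+\delta+\eta(1+\delta)-\delta^2/3\bigr)\ell+\delta s .
\]
Since $\eta(1+\delta)\le\delta^2/3$, the landmark $y$ covers $e$, a
contradiction.

So we may assume $\dist(u,x)\le\delta\ell/3$. If $x$ is also a hub for the ends
of a later edge $e_2=u_2w_2$, then
\[
\dist(u_2,u)+\dist(u,w_2)\le(1+\eta)\ell(e_2)+2\delta\ell/3
\le(1+\delta)\ell(e_2).
\]
Hence $u$ covers $e_2$, and $e_2$ is not selected.

\emph{Proof of (c).} For $t\ge t_0$ let $U_t$ be the set of vertices of $C$ that
are within distance $t$ of an atom other than their own. This set is
$t$-cohesive. Indeed, a town with gap above $t$ that meets $U_t$ meets two
atoms. Its gap therefore exceeds $s$, and so it contains $C$. By
Lemma~\ref{lem:cover}, the set $U_t\cap\beta_v(R)$ is covered by
$Q=(R/(\delta s))^{O(\log h)}$ balls of radius $2t$.

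We count the selected edges $uw$ with $u\in C\cap\beta_v(R)$. If
$\dist(u,w)\le t_0$, then $u\in U_{t_0}$. If two such edges had their ends $u$
in the same ball of radius $2t_0$, the end of the earlier edge would cover the
later edge, as $8t_0=\delta s$. So there are at most $Q$ of them. Each other
edge has $3t/4<\dist(u,w)\le t$ for one of $O(\log(1/\delta))$ values
$t=(4/3)^jt_0$, and then $u\in U_t$. Lemma~\ref{lem:hubs}, applied to the $Q$
balls of radius $2t$, gives $2hQ$ vertices that include a hub for each of these
edges. So there are at most $2hQ$ of them for each $t$. This proves (c).

\emph{Running time.} The ball $\beta_v(s)$ lies in one component of $G_{\le s}$.
By (c), each vertex is therefore reached from only $\delta^{-O(\log h)}$
landmarks. This bounds the time for the searches and for the
tests~\eqref{eq:cover}.
\end{proof}

Next we apply the ball carving of~\cite{CKR}, with the analysis of~\cite{FRT}.
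We permute colours rather than centers, so that the number of seeds does not
depend on $n$.

\begin{lemma}\label{lem:carve}
Under the assumptions of Lemma~\ref{lem:decomp} there is a set of
$2^{h^{O(1)}}M$ seeds with the following property. For every $s>0$, each seed
determines a partition of $V$ into parts of diameter at most $6s$, computable in
time $h^{O(1)}m\log n$. Each ball of radius $2s/M$ lies in one part for all but
an $O(\log h)/M$ fraction of the seeds.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:land} with $1/100$ in place of $\delta$. In this proof we
measure distances in $G_{\le s}$, which does not change balls of radius at most
$s$. By (c), each vertex has at most $\kappa=h^{O(1)}$ landmarks within distance
$8s$, where $\kappa$ does not depend on $s$. Search up to radius $8s$ from each
landmark. Then colour the landmarks greedily with $\kappa$ colours so that any
two within distance $8s$ have different colours.

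A seed consists of an ordering of the colours and a number
$a\in\{0,\dots,M-1\}$. Put $\varrho=(2+a/M)s$. Each atom that is left by no edge
of length at most $0.9s$ becomes a part. Every other vertex joins the landmark
of earliest colour within distance $\varrho$, which exists by (b). The vertices
that join the same landmark form a part.

Let $r=2s/M\le0.9s$. If $\beta_v(r)$ meets an atom that became a part, then it
lies in this atom. Otherwise list the landmarks within $4s$ of $v$ as
$y_1,y_2,\dots$, with distances $d_1\le d_2\le\cdots$ from $v$. Their colours
are distinct. Let $y_j$ have the earliest colour among those within $\varrho+r$
of $v$. If $d_j\le\varrho-r$, then the whole ball joins $y_j$. So the ball is
split only if, for some $j$, we have $\varrho\in[d_j-r,d_j+r)$ and $y_j$
precedes $y_1,\dots,y_{j-1}$. For a random seed this has probability at most
$\sum_{j\le\kappa}\frac4M\cdot\frac1j=O(\log h)/M$.
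\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decomp}]
Let $\sigma_j=M(7M)^js_0$. For $j\ge0$ let $\mc Q_j$ be the partition of
Lemma~\ref{lem:carve} at scale $\sigma_j$, with the same seed for all $j$. Let
$\mc P_{-1}$ consist of the singletons. To obtain $\mc P_j$, choose a
representative in each part of $\mc P_{j-1}$, and merge the parts whose
representatives lie in the same part of $\mc Q_j$.

By induction, the parts of $\mc P_j$ have diameter at most
$6\sigma_j+14\sigma_{j-1}\le7\sigma_j$. Each vertex is within
$7\sigma_{j-1}=\sigma_j/M$ of its representative. So if $\mc Q_j$ does not split
$\beta_v(2\sigma_j/M)$, then $\mc P_j$ does not split $\beta_v(\sigma_j/M)$.

For a level $i$, take the least $j\ge0$ with $\sigma_j\ge Ms_i$. Then
$\sigma_j\le7M^2s_i$. Let $\mc B_i$ be the common refinement of $\mc P_j$ and
the partition into components of $G_{\le s_i}$. These partitions are nested, and
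the parts of $\mc B_i$ have diameter at most $Ks_i$. Padding holds because
$\beta_v(s_i)$ lies in one component of $G_{\le s_i}$ and $s_i\le\sigma_j/M$.

For $B\in\mc B_i$ put $I_B=Y\cap B$, where $Y$ is given by Lemma~\ref{lem:land}
for $s_i$ and $\delta$. Conciseness follows from (c). Preciseness follows from
(a), since the landmark found there is within $0.92s_i$ of $u$.
\end{proof}

\section{The algorithm}\label{sec:alg}

We may assume that there is a client and that $1\le k\le|F|$. Fix an optimum
solution $\opt$. The algorithm works in rounds. A round receives a feasible
solution $L$ of cost $\Lambda>0$, and returns one of cost at most
$\cost(\opt)+\eps\Lambda/4$. For every seed it does the following:
\begin{enumerate}
\item compute the levels $0,\dots,\lambda$ of the decomposition of
Lemma~\ref{lem:decomp};
\item give each client an \emph{anchor} (Section~\ref{sec:dist});
\item approximately minimize a surrogate cost by dynamic programming
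(Section~\ref{sec:dp}).
\end{enumerate}
The round returns the cheapest solution found.

The parameters are
\[
\delta=\frac{\eps}{200\cdot15^q},\qquad
M=\bigl\lceil C_0(\log h/\delta)^2\bigr\rceil,\qquad K=49M^2,\qquad
\tau=\bigl\lceil\log_{9/8}(K/\delta)\bigr\rceil .
\]
Thus $Ks_{i-\tau}\le\delta s_i$ and $K/\delta=(2^q\log h/\eps)^{O(1)}$. Since
$\tau=O(\log M)$, we can choose the constant $C_0$ so that the failure fraction
in the padding property is at most $\delta/(2\tau+1)$.

Put $\zeta=(\Lambda/(nX))^{1/q}$ and choose $s_0$ such that
$\delta\zeta/2\le Ks_\tau\le\delta\zeta$. For $r\ge0$, let $\lev(r)$ be the
least $i\ge\tau$ with $r\le0.9s_i$. If $i=\lev(r)>\tau$, then $r>0.8s_i$. The
top level is $\lambda=\lev(2\Lambda^{1/q})+\tau=O(\tau+\log(nX))$. Parts on
different levels count as different objects, even if they are equal as sets.

\subsection{Approximating the distances}\label{sec:dist}

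Let $S\subseteq F$, and call a part \emph{occupied} if it meets $S$. A
\emph{labelling} $g$ assigns a label $g(A,p)$ to each occupied part $A$ of a
level $j\in[\tau,\lambda]$ and each $p\in I_A$. The label is $\infty$ or a
multiple of $\delta s_j$ in $[0,s_j]$. Every finite label must be
\emph{justified}, which means that some occupied part $A'\subseteq A$ of level
$j-\tau$ lies in $\beta_p(g(A,p))$. In particular $g(A,p)\ge\dist(p,S)$.

The \emph{window} $W(B)$ of a part $B$ of level $i$ is the set of pairs $(A,p)$
such that $A\supseteq B$ is a part with level in $[i,i+\tau]\cap[\tau,\lambda]$
and $p\in I_A$. Let $a$ be a vertex, and let $B$ be the lowest occupied part
containing it, say of level $b\le\lambda$. Define
\[
\dist'(a)=\min\Bigl\{Ks_b,\ \min_{(A,p)}\bigl(\dist(a,p)+g(A,p)\bigr)\Bigr\}.
\]
Here $(A,p)$ ranges over the pairs in $W(B)$ with $\dist(a,p)\le s_j$, where $j$
is the level of $A$. If there is no such part $B$, put $\dist'(a)=\infty$. In
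all cases $\dist'(a)\ge\dist(a,S)$.

A vertex $z$ is \emph{safe for $r$} if $\beta_z(s_i)$ lies in one part of
$\mc B_i$ whenever $|i-\lev(r)|\le\tau$. For fixed $z$ and $r$, this fails for
at most a $\delta$ fraction of the seeds.

\begin{lemma}\label{lem:safe}
Let $S\ne\emptyset$, and give every pair its least possible label. Let $z$ be
safe for some $r\le2\Lambda^{1/q}$. Suppose that $x=\dist(a,S)$ satisfies
$\dist(a,z)\le\delta x\le r$. Then
\[
\dist'(a)\le x+5\delta\max\{x,r\}+\delta\zeta .
\]
\end{lemma}
\begin{proof}
Let $f\in S$ be closest to $a$. Put $i=\lev(x)$, $j=\lev(r)$ and
$i'=\max\{i,j-\tau\}$. As $x\le r/\delta$, we have $i'\le j+\tau\le\lambda$. By
safety, some part $A$ of level $i'$ contains $\beta_z(s_{i'})$. Hence it
contains $\beta_a(0.99s_{i'})$, and in particular $f$. So the lowest occupied
part containing $a$ has level $b\le i'$.

If $i'>i$, then $j>\tau$ and
$\dist'(a)\le Ks_{j-\tau}\le\delta s_j\le1.25\delta r$. If $i'=i=\tau$, then
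$\dist'(a)\le Ks_\tau\le\delta\zeta$.

In the remaining case $i'=i>\tau$, so $0.8s_i<x\le0.9s_i$. By preciseness, some
$p\in I_A$ has $\dist(a,p)+\dist(p,f)\le x+2\delta s_i\le0.92s_i$. We have
$b>i-\tau$, because $Ks_b\ge x>Ks_{i-\tau}$. So $(A,p)$ occurs in the definition
of $\dist'(a)$. The part of level $i-\tau$ containing $f$ has diameter at most
$\delta s_i$, so it justifies a label of at most $\dist(p,f)+2\delta s_i\le s_i$.
Therefore $\dist'(a)\le x+4\delta s_i\le x+5\delta x$.
\end{proof}

For a vertex $v$, fix closest facilities $L(v)\in L$ and $\opt(v)\in\opt$, and
let $L_v$ and $O_v$ be their distances from $v$. A client $v$ is \emph{badly
cut} if it is not safe for $L_v$. Its \emph{anchor} $a_v$ is $L(v)$ if it is
badly cut, and $v$ otherwise. The anchors take $O(\lambda m\log n)$ time to
compute. Indeed, on each level one run of Dijkstra's algorithm, started from the
edges between different parts, gives the distance from every vertex to the
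complement of its part.

The surrogate cost is
\[
\cost'(S,g)=\sum_{f\in S}w_f+
\sum_{\text{clients }v}\chi(v)\bigl(\dist(v,a_v)+\dist'(a_v)\bigr)^q .
\]
By the triangle inequality, $\cost'(S,g)\ge\cost(S)$.

\begin{lemma}\label{lem:witness}
For some seed there are a set $S\subseteq F$ with $|S|\le k$ and a labelling $g$
such that $\cost'(S,g)\le\cost(\opt)+\eps\Lambda/8$.
\end{lemma}
\begin{proof}
Pad $\opt$ with dummy elements to size $k$. For each $z\in L$ that equals $L(o)$
for some genuine $o\in\opt$, let $\phi(z)$ be such an $o$ closest to $z$. Extend
$\phi$ to an injection from $L$ to the padded set. This map does not depend on
the seed.

Choose the seed at random, and let $L^-$ be the set of $z\in L$ that are not
safe for $O_z$. Let $S=(\opt\setminus\phi(L^-))\cup L^-$, without the dummies,
and use the least possible labels. Then $|S|\le k$, and each facility of $\opt$
is missing from $S$ with probability at most $\delta$. The expected opening cost
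of $S$ exceeds that of $\opt$ by at most $\delta\Lambda$.

Every $z\in L$ has $\dist(z,S)\le3O_z$. Indeed, for $o=\opt(z)$ and $z'=L(o)$ we
have $\dist(z',\phi(z'))\le\dist(z',o)\le\dist(z,o)=O_z$, and $S$ contains $z'$
or $\phi(z')$.

Fix a client $v$, and put $z=L(v)$, $x=\dist(a_v,S)$ and $R_v=L_v+O_v+\zeta$.
Note that $O_z\le L_v+O_v\le2\Lambda^{1/q}$, and that
\begin{equation}\label{eq:crude}
\dist(v,a_v)+x\le L_v+3O_z\le4R_v .
\end{equation}
We claim that $\dist'(a_v)\le x+21\delta R_v$. If $x=0$, then
$\dist'(a_v)\le Ks_0\le\delta\zeta$. Otherwise the claim follows from
Lemma~\ref{lem:safe}, applied as follows.
\begin{itemize}
\item If $v$ is badly cut, then $a_v=z\notin S$. So $z$ is safe for $r=O_z$, and
$x\le3r$.
\item If $v$ is not badly cut and $\delta x\le L_v$, we use that $v$ itself is
safe for $r=L_v$.
\item If $v$ is not badly cut and $\delta x>L_v$, then $z\notin S$. So $z$ is
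safe for $r=O_z$. Moreover $\dist(v,z)\le\delta x$, and \eqref{eq:crude} gives
$x\le4r$.
\end{itemize}

Thus $\dist(v,a_v)+\dist'(a_v)$ is always at most $5R_v$. With probability at
least $1-2\delta$, the client $v$ is not badly cut and $\opt(v)\in S$. The
quantity is then at most $O_v+21\delta R_v\le2R_v$. Hence the expectation of its
$q$-th power is at most
\[
O_v^q+21\delta\,q2^{q-1}R_v^q+2\delta(5R_v)^q\le O_v^q+23\delta\,5^qR_v^q .
\]
Finally,
$\sum_v\chi(v)R_v^q\le3^{q-1}\sum_v\chi(v)(L_v^q+O_v^q+\zeta^q)\le3^q\Lambda$.
So the expected surrogate cost is at most
$\cost(\opt)+24\cdot15^q\delta\Lambda\le\cost(\opt)+\eps\Lambda/8$.
\end{proof}

The next lemma is proved in Section~\ref{sec:dp}.

\begin{lemma}\label{lem:dp}
Fix a seed, and suppose that the minimum of $\cost'(S,g)$ subject to $|S|\le k$
is at most $9\Lambda/8$. Given the decomposition and the anchors, a feasible
pair $(S,g)$ whose surrogate cost is within $\eps\Lambda/8$ of this minimum can
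be computed in time $2^{(K/\delta)^{O(\log h)}}n\log^{O(1)}(nX)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We first find a starting solution. Call $\theta$ \emph{feasible} if, in the
subgraph formed by the edges with $\ell(e)^q\le\theta$, at most $k$ components
contain clients, and each of these contains a facility with $w_f\le\theta$.
Feasibility is monotone in $\theta$, and $\cost(\opt)$ is feasible. So a binary
search over $0$ and the values $\ell(e)^q$ and $w_f$ finds a feasible
$\theta\le\cost(\opt)$. Opening one such facility in each of these components
gives a solution of cost $\Lambda_0\le(n+Xn^{q+1})\cost(\opt)$.

By Lemmas~\ref{lem:witness} and~\ref{lem:dp}, a round turns a solution of cost
$\Lambda>0$ into one of cost at most $\cost(\opt)+\eps\Lambda/4$. We stop if the
cost is zero. After $j$ rounds the cost is at most
$(1+\eps/3)\cost(\opt)+(\eps/4)^j\Lambda_0$. So $O(q\log(nX))$ rounds give a
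$(1+\eps)$-approximation. Each round tries $2^{h^{O(1)}}M$ seeds, and the
running time follows from Lemmas~\ref{lem:decomp} and~\ref{lem:dp}. The only
property of $G$ that we used is that it has $(h,\delta^2/4)$-hubs.
\end{proof}

\subsection{The dynamic program (proof of Lemma~\ref{lem:dp})}\label{sec:dp}

\paragraph{The table.}
A \emph{state} of a part $B$ is a pair $(g,J)$. Here $g$ assigns a label to each
pair in $W(B)$, and $J\subseteq W(B)$ is a set of pairs with finite labels. By
conciseness there are $2^{(K/\delta)^{O(\log h)}}$ states.

A \emph{partial solution} for $(B,g,J)$ consists of a nonempty set
$S\subseteq F\cap B$ and justified labels for the occupied proper descendants of
$B$. In addition, the label of each pair in $J$ must be justified by $B$ or by
an occupied descendant of $B$. The \emph{size} of the partial solution is $|S|$.
Its \emph{value} is the opening cost of $S$ plus the terms of $\cost'$ for the
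clients anchored in $B$. These terms are determined, because the lowest occupied
part containing such an anchor is $B$ or a descendant of $B$. For each state the
table holds a list of pairs (size, value). We first describe the recursion
without rounding.

\paragraph{Computing the table.}
Let $B$ have level $i$. A pair of $J$ on level $i+\tau$ can be justified only by
$B$ itself. We test this directly and discard the state if the test fails. Let
$J_0$ be the set of the other pairs of $J$. If $i=0$, then $J_0=\emptyset$ and
the client terms do not depend on $S$. It is then optimal to open just a
cheapest facility of $B$; if $B$ has no facility, the list is empty.

If $i>0$, each child $B'$ of $B$ has the following options. Each option carries
a set of \emph{tokens}.
\begin{itemize}
\item $B'$ is unoccupied. The size is $0$ and there are no tokens. The part $B$
is the lowest occupied part for each anchor in $B'$, so the value is computed
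from $g$.
\item $B'$ is occupied. Take a partial solution for a state $(g',J')$ of $B'$,
where $g'$ agrees with $g$ on $W(B')\cap W(B)$, and $J'$ contains every pair
$(B',p)$ with a finite label. The tokens are the pairs in $J'\cap W(B)$ and one
extra token $\star$.
\end{itemize}

Choose one option for each child so that the tokens together include
$J_0\cup\{\star\}$. This gives a partial solution for $(B,g,J)$, and sizes and
values add up. The token $\star$ guarantees that $B$ is occupied. Conversely,
every partial solution arises in this way: restrict it to each occupied child,
and let $J'$ consist of all pairs that are justified within that child.

The number of children is unbounded. We combine them along a balanced binary
tree, keeping one list for each token set at each node. The parts of level
$\lambda$ are combined in the same way, without tokens. Such a part may be
unoccupied only if it contains no anchor, and if it is occupied then all its
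finite labels must be justified. In the end we take the least value among the
entries of size at most $k$, and recover the solution by following pointers.

\paragraph{Bounding the runtime.}
A solution is assembled in $N_0=O(n\lambda)$ steps, nested to depth
$D_0=O(\lambda\log n)$. Put $\xi=\eps\Lambda/(32N_0)$ and $\xi'=\eps/(64D_0)$.
After each step, round every value up to the next number $\xi(1+\xi')^j$ with
$j\ge0$. Discard the values above $2\Lambda$, and keep only the least size for
each value. Each list then has length $(K/\delta)^{O(1)}\log^{O(1)}(nX)$.

Rounding never decreases a value. A solution of value $y\le9\Lambda/8$ is
represented, with no larger size, by a value of at most
\[
(1+\xi')^{D_0}(y+N_0\xi)\le(1+\eps/32)(y+\eps\Lambda/32)\le y+\eps\Lambda/8 .
\]
Each merge takes time polynomial in the number of states and the list length.
The direct tests and the client terms involve each vertex and each client
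$2^{(K/\delta)^{O(\log h)}}$ times per level. This proves
Lemma~\ref{lem:dp}.\qed

\section{Hardness in terms of $\eps$, $q$ and $h$}\label{sec:hard}

Call a CNF formula \emph{sparse} if each clause has at most three literals and
each variable occurs at least once and at most $\Delta$ times. Here $\Delta$ is
a sufficiently large absolute constant. Let $\unsat(\psi)$ be the least fraction
of clauses of $\psi$ that an assignment violates.

For $d\ge1$, a \emph{$d$-layout} of $\psi$ is a metric $\mu$ on its variables,
of doubling dimension at most $d$ and polynomially bounded diameter, with two
properties. Distinct variables are at distance at least $1$, and distinct
variables that share a clause are at distance exactly $1$. We prove the
following three lemmas below.

\begin{lemma}\label{lem:graph}
From a sparse formula $\psi$ with a $d$-layout one can construct, in polynomial
time, a number $\Theta$ and an instance of \cluster{} with $X=1$ and highway
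dimension $2^{O(d)}$. The optimum is $\Theta$ if $\psi$ is satisfiable, and it
is always at least $(1+\Omega(2^q\unsat(\psi)))\Theta$. The same holds for
uniform \fl{}, without the factor $2^q$.
\end{lemma}

\begin{lemma}\label{lem:wires}
There is a constant $C$ with the following property. Given a 3CNF formula
$\varphi$ of size $N$ and an integer $d\ge1$, one can construct in time
$N^{O(1)}$ a sparse formula $\psi$ with an $O(d)$-layout. If $\varphi$ is
satisfiable, then so is $\psi$. Otherwise $\unsat(\psi)=\Omega(N^{-C/d})$.
\end{lemma}

\begin{lemma}\label{lem:pcp}
Given a 3CNF formula $\varphi$ of size $N$, one can construct in time $N^{O(1)}$
a sparse formula $\psi$ with an $O(\log N/\log\log N)$-layout. If $\varphi$ is
satisfiable, then so is $\psi$. Otherwise $\unsat(\psi)=\Omega(1)$.
\end{lemma}

Formulas of bounded size can be decided directly, so we assume throughout that
$N$ is large.

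\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The bound on $N$ implies that $N\le(2^q/\eps)^{2\gamma\log h}$ or
$N\le(\log h)^{2\gamma\log h}$.

In the first case apply Lemmas~\ref{lem:wires} and~\ref{lem:graph}, with $d$ a
small enough constant fraction of $\log h$ that the highway dimension is at most
$h$. For small $\gamma$ we have $N^{C/d}\le(2^q/\eps)^{1/2}$. The relative gap
between the satisfiable and the unsatisfiable case is then
$\Omega(\sqrt{2^q\eps})$, which exceeds $\eps$ if $\eps_0$ is small.

In the second case $\log N/\log\log N\le4\gamma\log h$, provided that $h_0$ is
large in terms of $\gamma$. For small $\gamma$, Lemmas~\ref{lem:pcp}
and~\ref{lem:graph} give highway dimension at most $h$. The relative gap is a
constant, and we take $\eps_0$ below it.

For \fl{}, omit the factor $2^q$ throughout.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
One of $2^q$, $h$ and $1/\eps$ is free. Given $\varphi$, set it to the least
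power of two for which $Z=(2^q\log h/\eps)^{\gamma\log h}$ is at least $N$. For
large $N$ we then have $Z\le N^2$. With $\gamma'=\alpha\gamma/4$, the assumed
algorithm and Theorem~\ref{thm:hard} would decide $\varphi$ in time
$2^{O(N^{\alpha/2}\log N)}$.
\end{proof}

\subsection{From layouts to graphs (proof of Lemma~\ref{lem:graph})}

The graph consists of layers. Layer $0$ uses the variable gadget of~\cite{FS}.
It has a facility for each literal. It also has a client for each clause of
$\psi$ and for each tautology $z\vee\bar z$, where $z$ is a variable. Each
client is joined to its literals by edges of length $1$. The \emph{position} of
one of these vertices is any one of its variables.

Let $T\ge1$ be least such that $4^T$ is at least the diameter of $\mu$. For
$1\le i\le T$, layer $i$ has one vertex positioned at each point of a $4^i$-net.
This vertex is joined by an edge of length $2^i$ to every vertex of a lower
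layer whose position is within $2\cdot4^i$ of its own. So the ends of an edge of
length $\ell$ have positions within $2\ell^2$ of each other. Layer $T$ is a
single vertex, adjacent to all others.

\paragraph{Highway dimension.}
Consider a shortest path of length $\ell$ whose highest layer is $i$. We claim
that $\ell\le32\cdot2^i$. This is clear if $i=T$. Otherwise let $x$ be the
distance in $\mu$ between the positions of its ends. All its edges have length
at most $2^i$, so $x\le2^{i+1}\ell$. Let $j$ be least with $j>i$ and $4^j\ge x$.
Then $j\le T$, and the ends have a common neighbour in layer $j$. Hence
$\ell\le2^{j+1}$. If $j=i+1$, the claim follows. If not, then
$\ell^2\le4^{j+1}<16x\le32\cdot2^i\ell$.

Now take a ball $\beta_v(cr)$ with more than one vertex. By the claim, its
vertices in the layers $i$ with $2^i>r/32$ meet all its shortest paths longer
than $r$. Each vertex of the ball is incident to an edge of length at most $cr$,
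so only layers with $2^i\le cr$ occur. This leaves $O(\log c)$ layers. For each
of them, all positions in the ball are within $2(cr)^2\le2048c^2\cdot4^i$ of the
position of $v$. In layer $0$ each position is used $O(1)$ times. By the packing
bound, each of these layers contributes $c^{O(d)}=2^{O(d)}$ vertices.

\paragraph{Costs.}
Let $\psi$ have $n_V$ variables, and let $n_C$ be the number of clients. Both
are at most four times the number of clauses. A client is at distance $1$ from
its own literals and at distance at least $3$ from all other facilities. For
\cluster{} put $k=n_V$ and $\Theta=n_C$. For \fl{} put $\Theta=n_C+n_V$. Opening
the true literals of a satisfying assignment costs $\Theta$.

Take any solution. Suppose that it opens no literal of $n_0$ variables and both
literals of $n_2$ variables, and that $u$ clients have no open neighbour. Then
$u\ge n_0$. Set each variable with exactly one open literal so that this literal
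is true, and set the others arbitrarily. This violates at most $u+\Delta n_2$
clauses. Hence $u+n_2=\Omega(\unsat(\psi)\Theta)$.

For \cluster{} we have $n_2\le n_0\le u$, and the cost is at least
$\Theta+(3^q-1)u\ge\Theta+2^qu$. For \fl{} the cost is at least
$\Theta-n_0+n_2+2u\ge\Theta+u+n_2$.\qed

\subsection{Layouts in a grid (proof of Lemma~\ref{lem:wires})}

We may assume $d\le\lceil\log N\rceil$. The PCP theorem with bounded
occurrences~\cite{AS,ALMSS,PY} turns $\varphi$, in polynomial time, into a
sparse formula $\psi_0$ with at most $N^C$ variables and clauses in total. It is
satisfiable if $\varphi$ is, and otherwise $\unsat(\psi_0)=\Omega(1)$. Put
$s=\lceil N^{C/d}\rceil$, and give the variables and clauses distinct addresses
in $\{1,\dots,s\}^d$. Place the variable with address $a$ at the point
$(a,a)\in\mathbb Z^{2d}$.

For an occurrence of this variable in the clause with address $b$, take a path
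from $(a,a)$ to $(a,b)$ that changes only the second half of the coordinates.
Continue to $(b,b)$, changing only the first half. This needs at most $2s$ steps
of $\ell_\infty$-length $1$. Put a new copy of the variable on each point after
the first, and add two clauses per step saying that consecutive copies are
equal. Use the last copy in the clause. Call the resulting formula $\psi$.

A point $(x,y)$ lies only on paths that start at address $x$ or end at address
$y$. So it carries $O(1)$ variables. For distinct variables, let $\mu$ be the
maximum of $1$ and the $\ell_\infty$-distance of their points. This is an
$O(d)$-layout.

Satisfiability is preserved, and the number of clauses grows by a factor $O(s)$.
If the values of the original variables violate a clause of $\psi_0$, then the
new version of this clause or an equality on one of its paths is violated. Hence
$\unsat(\psi)=\Omega(\unsat(\psi_0)/s)$.\qed

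\subsection{Layouts of sublogarithmic dimension (proof of Lemma~\ref{lem:pcp})}

The components of the proof system are known: routing and
arithmetization~\cite{PS}, certificates for vanishing on a cube~\cite{BS},
queries along curves~\cite{ALMSS}, low-degree tests with few
directions~\cite{BSVW}, and composition~\cite{AS,BGHSV,DR}. We arrange them so
that the two positions read by a test differ by a shift from one small set.

Put $u=\lceil\log\log(4N)\rceil$, $r=\lceil\log(4N)/u\rceil$ and $a=ur$. Thus
$a=\Theta(\log N)$ and $2^a\ge4N$. Let $\FF$ be the field of size
$2^{10u}=\Theta(a^{10})$, so that $|\FF^r|=2^{10a}=N^{O(1)}$. Let
$H\subseteq\FF$ be an additive subgroup of size $2^u$. Let $e_1,\dots,e_a$ be a
basis of $H^r$ over $\FF_2$, and put $e_0=0$ and $D=4r|H|=O(a^2)$.

\paragraph{Equations.}
By repeating literals, we may assume that each clause has exactly three. Give
each clause its own coset of the span of $e_1$ and $e_2$ in $H^r$, and put its
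literals at the points $x,x+e_1,x+e_2$ of this coset. Let $b_0$ be the indicator
function of these points $x$. Let $b'(x)\in\{0,1\}$ be the value of the variable
that makes the literal at $x$ true, and $0$ if there is no such literal.

Let $\pi$ be a permutation of $H^r$ that cycles through the occurrences of each
variable and fixes all other points. By Bene\v s routing~\cite{Benes}, we can
write $\pi=\pi_1\circ\dots\circ\pi_{2a-1}$ in polynomial time, where each
$\pi_j$ has the form $x\mapsto x+b_j(x)e_{i_j}$ with $b_j(x)\in\{0,1\}$.
Consider the following equations for functions
$f_0,\dots,f_{2a-1}\colon H^r\to\FF$, required for all $x\in H^r$:
\begin{align*}
f_j(x)+(1+b_j(x))f_{j-1}(x)+b_j(x)f_{j-1}(x+e_{i_j})&=0
\qquad(1\le j\le2a-1),\\
f_{2a-1}(x)+f_0(x)&=0,\\
b_0(x)\textstyle\prod_{i=0}^2\bigl(f_0(x+e_i)+b'(x+e_i)\bigr)&=0 .
\end{align*}
The first two lines say that $f_j=f_{j-1}\circ\pi_j$ and $f_0\circ\pi=f_0$. So
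$f_0$ is constant on the occurrences of each variable. The third line says that
each clause has a true literal. Hence the equations are solvable if and only if
$\varphi$ is satisfiable.

Extend $b'$ and all $b_j$ to polynomials on $\FF^r$ of degree below $|H|$ in
each variable. Let $Z_H(t)=\prod_{z\in H}(t-z)$. Replace the right side of each
equation by $\sum_{i=1}^rZ_H(x_i)Q_i(x)$, with new unknown functions $Q_i$ for
each equation. Require the resulting system $\mc E$ for all $x\in\FF^r$.

A solution of $\mc E$ restricts to a solution of the old equations. Conversely,
take a solution of the old equations and extend each $f_j$ like the $b_j$. The
left sides then have degree at most $D$ and vanish on $H^r$. Dividing them by
$Z_H(x_1),\dots,Z_H(x_r)$ gives a solution of $\mc E$ of degree at most $D$. We
regard the $O(a^2)$ unknown functions as the coordinates of one function
$g\colon\FF^r\to\KK$, where $\KK$ is an extension field of $\FF$. The equations
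at $x$ involve only $g(x+e_0),\dots,g(x+e_a)$.

\paragraph{Tests.}
Let $\mc Y=\{(1,z,\dots,z^{r-1}):z\in\FF\}$. Fix a curve
$\omega\colon\FF\to\FF^r$ of degree at most $a$ and distinct
$t_0,\dots,t_a\in\FF$ with $\omega(t_i)=e_i$. A proof consists of a table $g$
and of univariate polynomials over $\KK$: one polynomial $P_{x,y}$ of degree at
most $D$ for all $x\in\FF^r$ and $y\in\mc Y$, and one polynomial $P_x$ of degree
at most $aD$ for all $x\in\FF^r$. There are two kinds of tests, with $t\in\FF$.
\begin{itemize}
\item The \emph{line test} $(x,y,t)$ checks that $P_{x,y}(t)=g(x+ty)$.
\item The \emph{curve test} $(x,t)$ checks that $P_x(t)=g(x+\omega(t))$, and
that the equations of $\mc E$ at $x$ hold when each $g(x+e_i)$ is replaced by
$P_x(t_i)$.
\end{itemize}
If $\varphi$ is satisfiable, some proof passes all tests.

For the converse, call two functions \emph{$\alpha$-close} if they differ on at
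most an $\alpha$ fraction of the points. Let $g_y$ be a function closest to $g$
among those of degree at most $D$ on every line with direction $y$.
Appendix~\ref{app:ldt} proves the following.

\begin{lemma}\label{lem:ldt}
Let $\alpha\le1/200$. If $g$ is $\alpha$-close to $g_y$ for at least three
quarters of the $y\in\mc Y$, then $g$ is $2\alpha$-close to a polynomial of
degree at most $rD$.
\end{lemma}

Suppose that a proof fails at most an $\alpha=1/800$ fraction of the tests of
each kind. The average distance between $g$ and $g_y$ is then at most $\alpha$.
By Markov's inequality and Lemma~\ref{lem:ldt}, $g$ is $8\alpha$-close to a
polynomial $g^*$ of degree at most $rD$. For random $x$ and $t$ the point
$x+\omega(t)$ is uniform. So with $g^*$ in place of $g$, at most a $9\alpha$
fraction of the curve tests fail.

Hence for at least half of all $x$, at least half of the tests $(x,t)$ pass. For
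these $x$, the polynomials $P_x(t)$ and $g^*(x+\omega(t))$ are identical, since
their degrees are at most $arD<|\FF|/2$. So $g^*$ satisfies $\mc E$ at these
points. After substituting $g^*$, each equation has degree at most
$4rD<|\FF|/2$. By the Schwartz--Zippel lemma it holds everywhere, and so
$\varphi$ is satisfiable.

\paragraph{From tests to clauses.}
We use PCPs of proximity~\cite{BGHSV,DR} in the following form. For each
$\rho>0$ there are $\rho'>0$ and a polynomial-time algorithm that maps a Boolean
circuit to a 3CNF formula in its inputs and new variables, with two properties.
Every accepted input extends to a satisfying assignment. If an input has
relative distance at least $\rho$ from all accepted inputs, then each of its
extensions violates at least a $\rho'$ fraction of the clauses.

Encode each entry $g(x)$, $P_{x,y}$ and $P_x$ by a block of Boolean variables.
Use a binary linear code of constant relative distance, with one common block
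length $a^{O(1)}$. For each test, a circuit of size $a^{O(1)}$ checks that its
two blocks encode entries that pass the test. Apply the theorem to each circuit.
Then repeat clauses so that, up to constant factors, tests of the same kind have
equally many clauses and both kinds have the same total.

Given any assignment, decode each block to a nearest valid codeword. If the
decoded proof fails a test, then the input of its circuit is at constant
relative distance from all accepted inputs. So if $\varphi$ is unsatisfiable, a
constant fraction of all clauses is violated. Finally, replace each variable by
one copy per occurrence, and link the copies by equalities along a
constant-degree expander. This preserves satisfiability and loses a constant
factor in $\unsat$~\cite{PY}. The result is the sparse formula $\psi$.

Give the position $x$ to the variables that encode $g(x)$, $P_{x,y}$ and $P_x$,
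to the new variables of the tests $(x,y,t)$ and $(x,t)$, and to all their
copies. Each position is involved in $a^{O(1)}$ tests, so it carries $a^{O(1)}$
variables. The positions of two variables in a common clause differ by an
element of
\[
\Sigma=\{ty:t\in\FF,\ y\in\mc Y\}\cup\omega(\FF).
\]
This set contains $0$ and has size $a^{O(1)}$.

\paragraph{The layout.}
Put $T=\lceil\frac12\log a\rceil$. Choose additive subgroups
$\{0\}=\Gamma_0\subseteq\Gamma_1\subseteq\dots\subseteq\Gamma_T=\FF^r$, each of
index at most $2^{\lceil10a/T\rceil}$ in the next, and put $\Gamma_j=\FF^r$ for
$j>T$. Let elements of $\Sigma$ have weight $1$ and elements of $\Gamma_j$ have
weight $2^j$. Let $\|x\|$ be the least total weight of a representation of $x$
as a sum of such elements. Then $\|x-x'\|$ is a translation-invariant metric of
diameter at most $2^T$, and it can be computed in polynomial time.

Let $\rho<2^T$, and let $j\ge0$ be least with $\rho<2^{j+1}$. The ball of radius
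$\rho$ around $0$ contains $\Gamma_j$. Each element of the ball of radius
$5\rho$ is the sum of an element of $\Gamma_{j+3}$ and at most
$5\rho=O(\sqrt a)$ elements of $\Sigma$. The ratio of the sizes of these two
balls is therefore at most
\[
2^{3\lceil10a/T\rceil}\,|\Sigma|^{O(\sqrt a)}=2^{O(a/\log a)} .
\]
For $\rho\ge2^T$ the ratio is $1$. The points of a $2\rho$-net of a ball of
radius $4\rho$ have disjoint $\rho$-balls inside a ball of radius $5\rho$. So
the doubling dimension is $O(a/\log a)$.

For distinct variables with positions $x$ and $x'$, put
$\mu=\max\{1,\|x-x'\|\}$. Each position carries only $a^{O(1)}$ variables, so
$\mu$ also has doubling dimension $O(a/\log a)=O(\log N/\log\log N)$. Variables
in a common clause are at distance $1$.\qed

\appendix
\section{Proof of Lemma~\ref{lem:ldt}}\label{app:ldt}

We follow the iterated correction approach of~\cite{BSVW}, which becomes short
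over our large field. We use this case of the bivariate testing theorem of
Polishchuk and Spielman~\cite{PS}. Let $|\FF|\ge10D$. Suppose that two functions
$\FF^2\to\KK$ are $0.02$-close, that the first has degree at most $D$ on every
row, and that the second has degree at most $D$ on every column. Then both are
$0.08$-close to one polynomial of degree at most $D$ in each variable.

Let $\mc Y'\subseteq\mc Y$ contain at least half of the directions, and suppose
that $A_y=\{x:g(x)\ne g_y(x)\}$ has density at most $\alpha$ for each
$y\in\mc Y'$. Choose $x\in\FF^r$ and $y,y'\in\mc Y'$ independently and
uniformly. We claim that
\begin{equation}\label{eq:agree}
\Pr[g_y(x)\ne g_{y'}(x)]=O(\alpha r/|\FF|).
\end{equation}

Fix $y$, and expand the indicator function of $A_y$ in the additive characters
$x\mapsto(-1)^{\mathrm{Tr}\langle\xi,x\rangle}$. Averaging over the line
$x+\FF y'$ keeps only the terms with $\langle\xi,y'\rangle=0$. For $\xi\ne0$
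this equation holds for fewer than $r$ directions $y'$. By Parseval's identity,
the density of $A_y$ on this line has variance at most $2\alpha r/|\FF|$. The
same bound holds for its density on $\Pi=x+\FF y+\FF y'$, where even fewer terms
survive. By Chebyshev's inequality, both densities are at most $0.01$ except
with probability $O(\alpha r/|\FF|)$. By symmetry, the same is true for the
densities of $A_{y'}$ on $x+\FF y$ and on $\Pi$.

Suppose that all four densities are at most $0.01$ and that $y\ne y'$. Then
$\Pi$ is a plane. Call its lines with direction $y$ rows, and those with
direction $y'$ columns. The bivariate theorem gives a polynomial $Q$ that is
$0.08$-close on $\Pi$ to both $g_y$ and $g_{y'}$. On a column, $g_{y'}$ and $Q$
are either identical or differ in at least a $0.9$ fraction of the points. So
they are identical on all but a $0.09$ fraction of the columns.

On the row through $x$, the function $g$ is therefore $0.1$-close to $Q$. On
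this row $g_y$ is a polynomial of degree at most $D$ closest to $g$. So it is
$0.2$-close to $Q$, and hence equal to $Q$. Thus $g_y(x)=Q(x)$, and by symmetry
$g_{y'}(x)=Q(x)$. This proves~\eqref{eq:agree}.

By averaging and Markov's inequality, there is $y'\in\mc Y'$ such that $g_{y'}$
is $\alpha/2$-close to $g_y$ for all but an $O(r/|\FF|)$ fraction of the
$y\in\mc Y'$. Discard these exceptional directions and replace $g$ by $g_{y'}$.
This changes $g$ on at most an $\alpha$ fraction of the points, and the
hypothesis on the sets $A_y$ now holds with $\alpha/2$.

Start from the given three quarters of $\mc Y$ and perform this step $10a$
times. In total an $O(ar/|\FF|)=o(1)$ fraction of the directions is discarded,
so at least half of $\mc Y$ always remains. The final function $g^*$ is
$2\alpha$-close to the original one. Since $2^{-10a}\alpha<1/|\FF^r|$, it has
degree at most $D$ on every line in each remaining direction. Any $r$ of these
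directions form a basis, by the Vandermonde determinant. In this basis $g^*$ has
degree at most $D$ in each variable, so its total degree is at most $rD$.\qed

\end{document}
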